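\documentclass[preprint,12pt,fleqn]{elsarticle}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\TT}{\mathfrak{T}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\Bi}{\mathrm{Bi}}
\newcommand{\ad}{\mathrm{ad}\,}
\newcommand{\zz}{\mathbf{z}}

\newcounter{cdef}\newcounter{clem}\newcounter{cthm}
\newcounter{ccor}\newcounter{crem}\newcounter{cexm}
\newcommand{\head}[2]{\par\vskip 6pt\noindent\refstepcounter{#1}{\sc #2 \arabic{#1}}.\ }
\newcommand{\deff}{\head{cdef}{DEFINITION}}
\newcommand{\lemm}{\head{clem}{LEMMA}}
\newcommand{\thrm}{\head{cthm}{THEOREM}}
\newcommand{\crll}{\head{ccor}{COROLLARY}}
\newcommand{\rmrk}{\head{crem}{REMARK}}
\newcommand{\exmpl}{\head{cexm}{EXAMPLE}}
\newcommand{\prf}{\par\vskip 3pt\noindent{\sc Proof}.\ }
\newcommand{\eprf}{\hfill$\square$\par\vskip 4pt}
\newcommand{\fin}{\hfill$\diamond$\par\vskip 4pt}

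\begin{document}

\begin{frontmatter}

\title{Universal Lax representations of multidimensional integrable equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Lax representations $v_t=F$, $v_y=G$ of equations $u_{yy}=f$, where $f$ depends on $u$, $u_y$,
$u_t$ and their derivatives in the remaining variables. The representations may be nonlinear, of any
order, and with any finite number of components and additional independent variables. We prove that the
holonomy of each of them is a quotient of the holonomy of any one of infinite rank. For the three
equations treated by Morozov via Lie--Rinehart algebras, and for the potential KP equation, all such Lax
representations come from actions of one explicit Lie algebra. For the hyper-CR equation we find a
normal form of the scalar first-order representations and show that they are all isospectral.
\end{abstract}

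\end{frontmatter}

\section{Introduction}

An integrable {\sc pde} usually has many Lax representations, and one would like to know them all. In two
independent variables this is the purpose of the Wahlquist--Estabrook algebra \cite{WE}, computed for
the KdV equation in \cite{vanEck}, and of its higher-order versions \cite{Igonin,IgoninManno}. In three
or more variables the coverings of interest have infinite-dimensional fibres, cf.\ \cite{Marvan}. The
prolongation method still produces examples there \cite{Morris}, but we do not know of a computation of
the universal algebra. The closest result known to us is due to Calderbank and Kruglikov \cite{CK}. They
note that the number of inequivalent coverings of an equation is an open question, and prove that, when
the characteristic variety is a nonsingular quadric, every nondegenerate dispersionless Lax pair is
standard. Their Lax pairs consist of vector fields on a bundle with one-dimensional fibres.

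Morozov constructs Lax representations from twisted extensions of symmetry algebras
\cite{Morozov2019,MorozovII} and of the associated Lie--Rinehart algebras \cite{Morozov}. In
\cite{Morozov} the method is applied to three equations. For one of them, the hyper-CR equation
\cite{Mikhalev,Pavlov,Dunajski}
\begin{equation}
u_{yy}=u_{tx}+u_y\,u_{xx}-u_x\,u_{xy},
\label{hCR}
\end{equation}
it gives a family of Lax representations with an arbitrary function. The method does not say whether
there are other representations, or how those found are related to each other.

In this paper we answer both questions for Lax representations of the form $v_t=F$, $v_y=G$, without an
ansatz for $F$ and $G$. We attach to each of them a holonomy module and show, for a class of equations in
any number of variables, that a representation of infinite rank is universal (Theorems \ref{T1} and
\ref{T2}). For the three equations of \cite{Morozov} and for the potential KP equation we compute the
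universal algebra and prove that its actions give all Lax representations of this form (Theorem \ref{T3}
and Examples \ref{X1}--\ref{X4}). For \eqref{hCR} its essential part is the current algebra
$\mathrm{Vect}(\mathbb{R})\otimes\mathbb{R}[\lambda]$. Finally, we find the normal form of all scalar
first-order representations of \eqref{hCR} with any number of additional variables (Theorem \ref{T4}).
It shows that the family of \cite{Morozov} is contact equivalent to the classical Lax pair, and it
supplies infinitely many representations that are not gauge equivalent to that pair or to each other.

\section{Preliminaries and notation}

We use the language of jets and coverings \cite{KV}. All considerations are local and real-analytic. Let
$x=(x^1,\dots,x^d)$, and let $\E$ be an equation
\begin{equation}
u_{yy}=f
\label{E}
\end{equation}
for a scalar function $u(t,x,y)$. Here $f$ depends on $t$, $x$, $y$, on $u$, $u_y$, $u_t$ and on finitely
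many $x$-derivatives of these three functions. We assume that $u_t$ or one of its $x$-derivatives does
occur in $f$. Put $w^{2k}=D_t^k u$ and $w^{2k+1}=D_t^k u_y$. Then $t$, $x$, $y$ and $w^n_I=D_x^Iw^n$ are
coordinates on $\E$. Let $\K$ be the field of meromorphic germs, at a point of $\E$, that depend on
finitely many coordinates. Let $\D=\K[D_x]$ be the ring of differential operators in $x$. It is a
Noetherian domain, hence it satisfies both Ore conditions \cite{MR}.

Let $v=(v^1,\dots,v^m)$ depend on $t$, $x$, $y$ and on additional variables $s=(s^1,\dots,s^r)$, $r\ge0$.
A spectral parameter may be counted among the $s^\nu$. Define the field $\widetilde\K\supset\K$ by
allowing also the arguments $s$ and $v^\alpha_{IJ}=D_x^ID_s^Jv^\alpha$. The total derivatives $D_x$ and
$D_s$ act on $\widetilde\K$ as usual, whereas $D_t$ and $D_y$ are {\it extended by zero} to the new
arguments. The space $\LL=\widetilde\K^m$ is a Lie algebra with the bracket
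\[
[P,Q]=\mathbf{E}_Q(P)-\mathbf{E}_P(Q),
\qquad
\mathbf{E}_P=\sum D_x^ID_s^J(P^\alpha)\,\frac{\partial}{\partial v^\alpha_{IJ}},
\]
and $D_t$, $D_y$ are derivations of this bracket.

\deff
A {\it Lax representation} of $\E$ is a system
\begin{equation}
v_t=F,\qquad v_y=G,\qquad F,G\in\LL,
\label{Lax}
\end{equation}
which is compatible on $\E$, that is,
\begin{equation}
D_tG-D_yF+[G,F]=0.
\label{flat}
\end{equation}

By \eqref{flat} the derivations $\nabla_t=D_t-\ad F$ and $\nabla_y=D_y-\ad G$ commute. The definition
admits systems that carry no information about $\E$. They are singled out in Remark \ref{R1}.

Adjoin to $\K$ and $\widetilde\K$ indeterminates $a$, $b$, $\phi^n$, $\psi^n$, $n\ge0$, with their
$x$-derivatives $a_I$, $b_I$, $\phi^n_I$, $\psi^n_I$. Put
$\delta_\phi=\sum\phi^n_I\,\partial/\partial w^n_I$. Then
\[
\delta_\phi f=A\phi^0+B\phi^1+C\phi^2,\qquad A,B,C\in\D,\qquad C\neq0.
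\]
Let $D_t$ and $D_y$ annihilate $a$ and $b$, and put $D_t\phi^n=\delta_\phi(D_tw^n)$,
$D_y\phi^n=\delta_\phi(D_yw^n)$, and similarly for $\psi$. Then $D_t$ and $D_y$ still commute, and
\begin{equation}
\begin{aligned}
&D_t\phi^n=\phi^{n+2},\qquad D_y\phi^{2k}=\phi^{2k+1},\qquad D_y\phi^{2k+1}=C\phi^{2k+2}+\dots,\\
&D_y^2\phi^n=C\phi^{n+2}+\dots,
\end{aligned}
\label{weights}
\end{equation}
where the dots contain only $\phi^j$ with smaller $j$. The derivations $D_t$, $\delta_\phi$, $\delta_\psi$
commute with each other, and $\delta_\phi$ commutes with $D_y$ on expressions free of $\phi$ and $\psi$.

Let $V$ be the space of operators $P(a)=\sum P^Ia_I$ with coefficients $P^I\in\LL$. It is a free right
$\D$-module with $(PL)(a)=P(La)$. The derivation $\nabla_y$ acts on $V$ and obeys the rule
$\nabla_y(PL)=(\nabla_yP)L+P\,D_y(L)$, where $D_y(L)$ is taken coefficientwise. The same holds for
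$\nabla_t$. The {\it saturation} of a submodule $N\subset V$ is the submodule of all $P$ such that
$PL\in N$ for some nonzero $L\in\D$.

The expressions $D_x^I(a_Jb)$ form a basis of the expressions bilinear in $a$ and $b$. So every
bidifferential operator with coefficients in $\LL$ has a unique expansion
\[
Z(a,b)=\sum\nolimits_J Z_J(a_Jb),\qquad Z_J\in V.
\]
We call the $Z_J$ the {\it components} of $Z$. The components of a sum $\sum Z_n(a,\phi^n)$ or
$\sum Z_{nl}(\phi^n,\psi^l)$ are those of its summands. Let $\Bi(N)$ be the set of operators with all
components in $N$. Equivalently, $\Bi(N)$ consists of the sums of operators $P(\beta(a,b))$, where
$P\in N$ and $\beta$ is bidifferential with coefficients in $\K$. Hence $\Bi(N)$ is preserved by the
exchange of $a$ and $b$ and by the substitutions $a\mapsto La$.

\section{Holonomy of Lax representations}

For matrix zero-curvature representations in two variables, Marvan \cite{Marvan} introduced the
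characteristic element, and Sakovich \cite{Sakovich} used the sequence of its covariant derivatives. The
operators $\rho$ and $\nabla_y^k\rho$ below are their analogues. The components of a bracket play the
role of the $n$-th products of a Lie conformal algebra \cite{Kac}. The main point of this section is
that the covariant derivatives of $\rho$ are, up to saturation, already closed under brackets.

\lemm\label{L1}
{\it For every Lax representation there are a unique finite sum $\Gamma(\phi)=\sum\Gamma_n(\phi^n)$,
$\Gamma_n\in V$, and unique $\rho,\mu\in V$ such that
\begin{equation}
\Omega_t(\phi):=\nabla_t\Gamma(\phi)-\delta_\phi F=\mu(\phi^0)+\rho(\phi^1).
\label{Omt}
\end{equation}
Moreover, $\Omega_y(\phi):=\nabla_y\Gamma(\phi)-\delta_\phi G=\rho(C\phi^0)$, and}
\begin{equation}
\nabla_y\rho+\mu+\rho B=0,\qquad \nabla_t(\rho C)=\nabla_y\mu+\rho A.
\label{char}
\end{equation}

\prf
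If $P(\phi^n)$ is the term with the largest $n$ in an expression linear in $\phi$, then $P(\phi^{n+2})$
is the top term of its image under $\nabla_t$. So the terms with $n\ge2$ can be removed from
$\delta_\phi F$ one after another, and in only one way. This gives \eqref{Omt}. Applying $\delta_\phi$ to
\eqref{flat} we get $\nabla_t\delta_\phi G=\nabla_y\delta_\phi F$. Therefore
\[
\nabla_t\Omega_y=\nabla_y\Omega_t
=(\nabla_y\mu+\rho A)(\phi^0)+(\nabla_y\rho+\mu+\rho B)(\phi^1)+\rho(C\phi^2).
\]
Comparison of the top terms gives $\Omega_y=\rho(C\phi^0)$. The terms with $\phi^1$ and $\phi^0$ then give
\eqref{char}.
\eprf

\rmrk\label{R1}
Off the equation put $E=u_{yy}-f$, $\varepsilon^{2k}=0$, $\varepsilon^{2k+1}=D_t^kE$. The total
$y$-derivative of $F$ is then $D_yF+\delta_\varepsilon F$. Replace $G$ by $G+\Gamma(\varepsilon)$, which
changes nothing on $\E$. By \eqref{flat} and \eqref{Omt}, the compatibility condition for an arbitrary
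function $u$ becomes $\rho(E)=0$. We call $\rho$ the {\it characteristic operator}. A Lax representation
with $\rho=0$ will be called {\it fake}: it is the restriction to $\E$ of a system compatible for
every $u$.
\fin

Put $\nabla_\phi=\delta_\phi-\ad\Gamma(\phi)$ and
$\Theta(\phi,\psi)=\delta_\psi\Gamma(\phi)-\delta_\phi\Gamma(\psi)+[\Gamma(\phi),\Gamma(\psi)]$.
On expressions free of $\phi$ and $\psi$ we have
\begin{equation}
[\nabla_\phi,\nabla_t]=\ad\Omega_t(\phi),\quad
[\nabla_\phi,\nabla_y]=\ad\Omega_y(\phi),\quad
[\nabla_\phi,\nabla_\psi]=\ad\Theta(\phi,\psi).
\label{curv}
\end{equation}
The Jacobi identity for $D_t-F$, $\delta_\phi-\Gamma(\phi)$ and $\delta_\psi-\Gamma(\psi)$ gives
\begin{equation}
\nabla_t\Theta(\phi,\psi)=\nabla_\psi\Omega_t(\phi)-\nabla_\phi\Omega_t(\psi).
\label{Bianchi}
\end{equation}

\deff\label{Dhol}
The {\it holonomy module} $\hh$ is the smallest submodule of $V$ that contains $\rho$ and the components
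of $\Theta$ and, together with $P$ and $Q$, contains $\nabla_tP$, $\nabla_yP$ and the components of
$\nabla_\phi(P(a))$ and of $[P(a),Q(b)]$.

\thrm\label{T1}
{\it For every Lax representation of \eqref{E} the module $\hh$ lies in the saturation $S$ of the
submodule generated by the operators $\rho^{(k)}=\nabla_y^k\rho$, $k\ge0$.}

\vskip 4pt
The proof uses the following cancellation property.

\lemm\label{L2}
{\it Let $N\subset V$ be equal to its saturation, and let $0\neq L\in\D$. If one of the operators
$Z(La,b)$, $Z(a,Lb)$, $Z(La,b)+Z(a,Lb)$ lies in $\Bi(N)$, then $Z\in\Bi(N)$.}

\prf
The coefficients of $Z$ span a finite-dimensional $\K$-subspace of $\LL$. A basis of it identifies the
operators with coefficients in this subspace with the columns $\D^q$. The module $\D^q/(N\cap\D^q)$ is
finitely generated and torsion-free. It embeds in a vector space over the skew field of fractions of
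$\D$ and, after clearing denominators on the left, in a free module. So $N\cap\D^q$ is the kernel of a
matrix $M$ over $\D$. Since $M$ acts componentwise, a column of bidifferential operators lies in $\Bi(N)$
exactly when $M$ annihilates it. Also, $M$ commutes with the three operations in the statement.

These operations multiply the principal symbol of $MZ$, a polynomial in $(\xi,\zeta)$, by $l(\xi)$,
$l(\zeta)$ and $l(\xi)+l(\zeta)$, where $l$ is the principal symbol of $L$. None of these factors is
zero. Hence $MZ=0$.
\eprf

\noindent{\sc Proof of Theorem \ref{T1}}.
{\it Step 1. Stability under $\nabla_y$ and $\nabla_t$.}
Let $S_k$ be the saturation of $\rho^{(0)}\D+\dots+\rho^{(k)}\D$. The identity
$(\nabla_yP)L=\nabla_y(PL)-P\,D_y(L)$ shows that $\nabla_yS_k\subset S_{k+1}$. We claim that
\begin{equation}
(\nabla_t\rho^{(k)})\,C+\rho^{(k+2)}\in S_{k+1}.
\label{heat}
\end{equation}
For $k=0$ this follows by eliminating $\mu$ from \eqref{char}. If it holds for $k$, then
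$\nabla_t\rho^{(k)}\in S_{k+2}$, and applying $\nabla_y$ gives it for $k+1$. In particular
$\nabla_t\rho^{(k)}\in S$ for all $k$, and the Leibniz rule yields $\nabla_tS\subset S$.

Write $X\equiv0$ if all components of $X$ lie in $S$. This property is preserved by $\nabla_y$ and
$\nabla_t$. Put $Z_{ij}(a,b)=[\rho^{(i)}(a),\rho^{(j)}(b)]$.

\vskip 3pt
{\it Step 2. The first brackets.}
Put $\rho'(a)=\nabla_\phi(\rho(a))$ and $\mu'(a)=\nabla_\phi(\mu(a))$. For $L\in\D$ we have
$\nabla_\phi(\rho(La))=\rho'(La)+\rho(\delta_\phi(L)a)\equiv\rho'(La)$. Apply $\nabla_\phi$ to \eqref{char}
and use \eqref{curv}:
\begin{align*}
&\nabla_y\rho'(a)+[\rho(C\phi^0),\rho(a)]+\mu'(a)+\rho'(Ba)\equiv0,\\
&\nabla_t(\rho'(Ca))+[\mu(\phi^0)+\rho(\phi^1),\rho(Ca)]
\equiv\nabla_y\mu'(a)+[\rho(C\phi^0),\mu(a)]+\rho'(Aa).
\end{align*}
Elimination of $\mu'$ gives
\begin{equation}
\begin{aligned}
&\nabla_t(\rho'(Ca))+\nabla_y^2\rho'(a)+\nabla_y(\rho'(Ba))-\rho'(Aa)\\
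&\quad\equiv[\rho(C\phi^0),\mu(a)]-[\mu(\phi^0)+\rho(\phi^1),\rho(Ca)]-\nabla_y[\rho(C\phi^0),\rho(a)].
\end{aligned}
\label{second}
\end{equation}
Write $\rho'(a)=\sum Y_n(a,\phi^n)$, and suppose that $n$ is the largest index with $Y_n\not\equiv0$. The
right-hand side of \eqref{second} contains only $\phi^0$ and $\phi^1$. So, by \eqref{weights}, the terms
with $\phi^{n+2}$ give $Y_n(Ca,b)+Y_n(a,Cb)\equiv0$. This contradicts Lemma \ref{L2}. Hence
$\rho'\equiv0$, and both sides of \eqref{second} are $\equiv0$.

The terms with $\phi^1$ on the right now give $Z_{00}(b,Ca)+Z_{00}(Cb,a)\equiv0$, so $Z_{00}\equiv0$.
Applying $\nabla_y$ we get $Z_{01}\equiv-Z_{10}$. Since $\mu=-\rho^{(1)}-\rho B$, the terms with $\phi^0$
give $Z_{10}(Cb,a)+Z_{10}(b,Ca)\equiv0$. Thus $Z_{10}\equiv Z_{01}\equiv0$.

\vskip 3pt
{\it Step 3. All brackets.}
Let $n\ge2$ and assume $Z_{ij}\equiv0$ for $i+j<n$. By Lemma \ref{L2}, $[P(a),Q(b)]\equiv0$ whenever
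$P\in S_i$, $Q\in S_j$ and $i+j<n$. For $i+j=n-1$ we have
$Z_{i+1,j}+Z_{i,j+1}=\nabla_yZ_{ij}\equiv0$, so $Z_{n-j,j}\equiv(-1)^jZ_{n0}$. By \eqref{heat},
\[
0\equiv-(\nabla_tZ_{n-2,0})(Ca,Cb)\equiv Z_{n0}(a,Cb)+Z_{n-2,2}(Ca,b).
\]
As $Z_{n-2,2}\equiv Z_{n0}$, Lemma \ref{L2} gives $Z_{n0}\equiv0$. By induction, $[P(a),Q(b)]\equiv0$ for
all $P,Q\in S$.

\vskip 3pt
{\it Step 4. The derivation $\nabla_\phi$ and its curvature.}
We know that $\nabla_\phi(\rho(a))\equiv0$, and
\[
\nabla_\phi(\rho^{(k+1)}(a))=\nabla_y\nabla_\phi(\rho^{(k)}(a))+[\rho(C\phi^0),\rho^{(k)}(a)].
\]
Hence $\nabla_\phi(\rho^{(k)}(a))\equiv0$ for all $k$. The Leibniz rule and Lemma \ref{L2} extend this to
all elements of $S$. Now \eqref{Bianchi} gives $\nabla_t\Theta\equiv0$. Write
$\Theta=\sum\Theta_{nl}(\phi^n,\psi^l)$, and suppose that $\Theta_{nl}\not\equiv0$ with $n$ as large as
possible. The part of $\nabla_t\Theta$ containing $\phi^{n+2}$ and $\psi^l$ is then
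$\equiv\Theta_{nl}(\phi^{n+2},\psi^l)$, a contradiction. So $\Theta\equiv0$, and $S$ has all the closure
properties of Definition \ref{Dhol}.
\eprf

\deff
A Lax representation has {\it infinite rank} if the operators $\rho^{(k)}$, $k\ge0$, are linearly
independent over $\D$.

\thrm\label{T2}
{\it Let $(F^0,G^0)$ be a Lax representation of \eqref{E} of infinite rank, and let $(F,G)$ be any Lax
representation of the same equation. Then there is a surjective $\D$-linear map
$\pi\colon\hh^0\to\hh$ that takes $\rho^0$, $\mu^0$, $\Theta^0$ to $\rho$, $\mu$, $\Theta$, commutes with
$\nabla_t$, $\nabla_y$, $\nabla_\phi$, and preserves brackets. (On bidifferential operators $\pi$ acts
componentwise.) If $(F,G)$ has infinite rank too, then $\pi$ is an isomorphism.}

\prf
The two systems together form a Lax representation with unknowns $(v^0,v)$ and additional variables
$(s^0,s)$. It takes values in the subalgebra $\LL^0\oplus\LL$. By the uniqueness in Lemma \ref{L1}, its
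operators are the pairs $(\Gamma^0,\Gamma)$, $(\rho^0,\rho)$, $(\mu^0,\mu)$, $(\Theta^0,\Theta)$. The two
projections commute with all operations of Definition \ref{Dhol}. So its holonomy module
$\hat\hh\subset V^0\oplus V$ projects onto $\hh^0$ and onto $\hh$.

Let $(0,P)\in\hat\hh$. Theorem \ref{T1}, applied to the joint system, gives $L\ne0$ and $L_k$ in $\D$ with
\[
0=\sum(\nabla_y^k\rho^0)\,L_k,\qquad PL=\sum(\nabla_y^k\rho)\,L_k.
\]
Infinite rank forces $L_k=0$, hence $P=0$. Therefore $\hat\hh$ is the graph of a map $\pi$ with the
required properties. The last assertion follows by symmetry.
\eprf

\rmrk
The hypothesis is easy to check. Let $m=1$, $\rho\neq0$, and let $G$ be of first order in $v$. If some
$\partial G/\partial v_{x^j}$ depends on $s$, on $v$ or on a derivative of $v$, then the rank is
infinite. Indeed, put $g=\sum\xi_j\,\partial G/\partial v_{x^j}$. The principal symbol of $\rho^{(k)}$ is
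$(-g)^k$ times that of $\rho$. A linear relation would make $g$ algebraic over $\K(\xi)$, and then its
partial derivatives in $s$ and $v_{IJ}$ would vanish. For instance, Theorem \ref{T2} applies to the
four-dimensional equation $u_{yy}+u_{yz}=u_{tx}+u_yu_{xx}-u_xu_{xy}$ with
$F^0=(s^2-su_x-u_y)v_x-sv_z$ and $G^0=(s-u_x)v_x-v_z$.
\fin

We now pass from modules to Lie algebras. Let $\TT$ be the Lie algebra of derivations of $\K$ spanned
over $\mathbb{R}$ by $D_t$, $D_y$ and all $\delta_\varphi$, where $\varphi=(\varphi^n)$ is a sequence in
$\K$. For $\tau\in\TT$ let $\hat\tau\in\TT\ltimes\LL$ be the linear lift given by
\[
\hat D_t=D_t-F,\qquad \hat D_y=D_y-G,\qquad \hat\delta_\varphi=\delta_\varphi-\Gamma(\varphi).
\]
The definitions of $\Omega_t$, $\Omega_y$ and $\Theta$ give, for $P\in V$ and $\alpha\in\K$,
\begin{equation}
[\hat\tau_1,\hat\tau_2]=\widehat{[\tau_1,\tau_2]}+\Omega(\tau_1,\tau_2),
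\qquad
[\hat\tau,P(\alpha)]=(\nabla_\tau P)(\alpha)+P(\tau\alpha).
\label{str}
\end{equation}
Here $\Omega$ takes the values $0$, $\Omega_t(\varphi)$, $\Omega_y(\varphi)$, $\Theta(\varphi,\varphi')$
on the pairs $(D_t,D_y)$, $(\delta_\varphi,D_t)$, $(\delta_\varphi,D_y)$,
$(\delta_\varphi,\delta_{\varphi'})$. Hence the lifts and the space
$\mathfrak g=\{P(1)\mid P\in\hh\}$ span a Lie algebra $\mathfrak a$, an extension
\[
0\longrightarrow\mathfrak g\longrightarrow\mathfrak a\longrightarrow\TT\longrightarrow0.
\]
It resembles a Lie--Rinehart algebra with anchor $\mathfrak a\to\mathrm{Der}\,\K$. The difference is that
its structure functions are bidifferential operators, as for Lie conformal algebroids \cite{DLV}.

\deff
A Lax representation is {\it complete} if $\hh=\bigoplus_{k\ge0}e_k\D$, where $e_k(a)=aH_k$ and
$H_0,H_1,\ldots\in\LL$ are linearly independent over $\K$. Then $\mathfrak g=\bigoplus\K H_k$. An
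{\it action} of $\mathfrak a$ is a homomorphism $\Pi\colon\mathfrak a\to\TT\ltimes\LL'$, with $\LL'$ built
from any $m$ and $r$, such that $\Pi$ preserves the $\TT$-component and is given on $\alpha H_k$ and
$\hat\delta_\varphi$ by differential operators in $\alpha$ and in finitely many $\varphi^n$.

\thrm\label{T3}
{\it Let $(F^0,G^0)$ be a complete Lax representation of \eqref{E} with the algebra $\mathfrak a^0$.
System \eqref{Lax} is a Lax representation of \eqref{E} if and only if there is an action $\Pi$ of
$\mathfrak a^0$ with}
\[
\Pi(D_t-F^0)=D_t-F,\qquad \Pi(D_y-G^0)=D_y-G.
\]

\prf
A homomorphism takes commuting elements to commuting elements, which proves sufficiency.

For necessity we first check that $(F^0,G^0)$ has infinite rank. Otherwise $S_{k+1}=S_k$ for some $k$.
Then $S_k$ is stable under $\nabla_y$, so $S=S_k$ has finite rank. This is impossible, since
$\hh^0\subset S$. Now take $\pi$ from Theorem \ref{T2} and put $\rho_k=\pi(e_k)$. Let $\Pi$ take the lift
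of $\tau$ for $(F^0,G^0)$ to its lift for $(F,G)$, and let
\begin{equation}
\Pi\Big(\sum\alpha_kH_k\Big)=\sum\rho_k(\alpha_k).
\label{Pi}
\end{equation}
Then $\Pi(P(\alpha))=(\pi P)(\alpha)$ for all $P\in\hh^0$. By \eqref{str} and Theorem \ref{T2}, $\Pi$ is a
homomorphism.
\eprf

\crll\label{C1}
{\it Suppose in addition that the $H_k$ do not depend on the coordinates of $\E$, that
$F^0,G^0\in\mathfrak g^0$, and that $F^0$ contains no $w^n_I$ with $n\ge2$. Then the Lax representations
of \eqref{E} are exactly the pairs
\[
F=F_*+\Pi(F^0),\qquad G=G_*+\Pi(G^0),
\]
where $\Pi\colon\mathfrak g^0\to\LL$ is a homomorphism of the form \eqref{Pi} with $\rho_k\in V$, and
$(F_*,G_*)$ is a fake Lax representation whose derivations $\nabla^*_t$, $\nabla^*_y$, $\nabla^*_\phi$
annihilate all $\rho_k$.}

\prf
Here $\Gamma^0=0$ and $\mathfrak a^0=\TT\ltimes\mathfrak g^0$. Given $(F,G)$, take the action constructed
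above and write $\Pi(D_t)=D_t-F_*$, $\Pi(D_y)=D_y-G_*$. Also
$\Pi(\delta_\varphi)=\delta_\varphi-\Gamma(\varphi)$. Since $\Pi$ is a homomorphism on $\TT$, the pair
$(F_*,G_*)$ satisfies \eqref{flat} and $\nabla^*_t\Gamma(\phi)=\delta_\phi F_*$. So it is fake, and
$\Gamma^*=\Gamma$. The relation $[\tau,\alpha H_k]=\tau(\alpha)H_k$ gives $\nabla^*_\tau\rho_k=0$.
Conversely, for such data the left-hand side of \eqref{flat} equals
$\Pi(D_tG^0-D_yF^0+[G^0,F^0])=0$.
\eprf

\section{Lax representations via actions of the holonomy algebra}

From now on $d=1$ and $a_i=D_x^ia$. We prove that four known Lax representations are complete, so that
Theorem \ref{T3} describes all Lax representations of the corresponding equations. The first three
equations are those of \cite{Morozov}. We use the following test.

\lemm\label{L3}
{\it Let $H_0,H_1,\dots$ be linearly independent over $\K$. Suppose that $\bigoplus e_k\D$ contains $\rho$
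and is stable under $\nabla_y$. Suppose also that, for every $k\ge0$, the inclusions
$e_0,\dots,e_{k-1}\in\hh$ imply that $\Bi(\hh)$ contains an operator
\[
e_k\Big(\sum\nolimits_ic_i\,a_i\,b_{q-i}\Big),\qquad c_i\in\mathbb{R},\qquad\sum\nolimits_i(-1)^ic_i\neq0.
\]
Then $\hh=\bigoplus e_k\D$.}

\prf
The module $\bigoplus e_k\D$ is a direct summand of $V$, so it is saturated and contains $S\supset\hh$.
The component of the displayed operator at $a_qb$ is $\sum(-1)^{q-i}c_i\,e_k$. Hence $e_k\in\hh$ by
induction.
\eprf

Below, dots denote terms with $e_j$ of smaller index. They can be discarded in the induction.

\exmpl\label{X1}
For the hyper-CR equation \eqref{hCR} take the classical pair
\begin{equation}
v_t=(s^2-s\,u_x-u_y)\,v_x,\qquad v_y=(s-u_x)\,v_x
\label{classical}
\end{equation}
and $H_k=s^kv_x$. Then $\rho=e_0$ and $[e_k(a),e_l(b)]=e_{k+l}(ab_x-a_xb)$. For $k\ge1$ we have
$\nabla_ye_{k-1}=-e_kD_x+\dots$, so $e_0,\dots,e_{k-1}\in\hh$ implies $e_kD_x\in\hh$. The bracket
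$[e_0(a),e_k(b_x)]=e_k(ab_{xx}-a_xb_x)$ then satisfies the condition of Lemma \ref{L3}. Thus
\eqref{classical} is complete, and $\mathfrak g$ is the current algebra $\K[\lambda]$ with the bracket
$[g,g']=g\,D_xg'-g'D_xg$.

By Corollary \ref{C1}, {\it the Lax representations of \eqref{hCR} are exactly the systems}
\begin{equation}
\left\{
\begin{array}{lcl}
v_t&=&F_*+\rho_2(1)-\rho_1(u_x)-\rho_0(u_y),\\
v_y&=&G_*+\rho_1(1)-\rho_0(u_x),
\end{array}
\right.
\label{all}
\end{equation}
{\it where $(F_*,G_*)$ is fake, its derivations annihilate all $\rho_k\in V$, and}
\begin{equation}
[\rho_k(a),\rho_l(b)]=\rho_{k+l}(a\,b_x-a_x\,b),\qquad k,l\ge0.
\label{current}
\end{equation}
The characteristic operator of \eqref{all} is $\rho_0$.
\fin

\exmpl
After the exchange of $x$ and $y$, the equation of \cite[Example 3]{Morozov} reads
\[
u_{xx}=u_x\,(u_{tx}+u_y\,u_{xy}-u_x\,u_{yy}).
\]
It has the form \eqref{E} where $u_x\ne0$. Its Lax representation is
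\[
v_t=\frac{Q\,(Q'-u_y)}{u_x},\qquad v_y=\frac{Q}{u_x},\qquad Q=Q(v_x),\qquad Q\,Q''=1.
\]
(For $\Phi=Q'$ the last equation gives $\Phi''=-\Phi\,(\Phi')^2$. The preprint \cite{Morozov} has the
opposite sign.) Put $H_k=Q\,(Q')^k$. Then $H_k'=(Q')^{k+1}+k\,(Q')^{k-1}$, and therefore
\[
[e_k(a),e_l(b)]=e_{k+l+1}(a\,b_x-a_x\,b)+e_{k+l-1}(k\,a\,b_x-l\,a_x\,b).
\]
We have $F=e_1(1/u_x)-e_0(u_y/u_x)$ and $G=e_0(1/u_x)$, and this formula yields \eqref{flat}. Since
$\rho(a)=e_0(a/u_x)$, we get $e_0\in\hh$. The brackets $[e_0(a),e_{k-1}(b)]=e_k(ab_x-a_xb)+\dots$ show
that the representation is complete. Corollary \ref{C1} applies, with $\mathfrak g$ given by the
displayed bracket.
\fin

\exmpl
Consider Pavlov's equation
\[
u_{yy}=\frac{u_{tx}}{u_{xy}}+\chi(u_{xx})\,u_{xy}^2,\qquad \chi'''+12\,\chi\chi''-18\,(\chi')^2=0.
\]
Put $p=v_x$ and $q=u_{xx}$. For a function $U(p,q)$ put $\partial=\partial_q+U\partial_p$, $R=\partial U$
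and $\lambda=U_p$. The Lax representation of \cite{CF} is
\[
v_t=U\,u_{tx}+\tfrac13\,R\,u_{xy}^3,\qquad v_y=U\,u_{xy}.
\]
The compatible second-order system for $U$ from \cite[Example 2]{Morozov} can be written as
\begin{align*}
\partial R&=3R\,(\lambda-2\chi), & R_p&=3\,(\lambda^2-2\chi\lambda-\chi'),\\
\partial\lambda&=2\lambda^2-6\chi\lambda-3\chi', & R\,\lambda_p&=2\lambda^3-6\chi\lambda^2-6\chi'\lambda-\chi''.
\end{align*}
Take a solution with $R\,\lambda_p\neq0$. The functions $H_k=R\lambda^k$ are independent over $\K$, and
\begin{align*}
&\partial H_k=(2k+3)\,H_{k+1}-6\,(k+1)\,\chi H_k-3k\,\chi'H_{k-1},\\
&R\,\partial_pH_k-\lambda\,\partial H_k=-3\,(k+1)\,\chi'H_k-k\,\chi''H_{k-1}.
\end{align*}
From \eqref{Omt} we find $\Gamma(\phi)=U\phi^0_x$ and $\rho(a)=-e_0(u_{xy}^2a_x)$. Hence
\[
\Theta(\phi,\psi)=e_0(\phi^0_x\,\psi^0_{xx}-\phi^0_{xx}\,\psi^0_x).
\]
For any $H(p,q)$ we have
\[
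\nabla_\phi(aH)=a\,\phi^0_{xx}\,\partial H-a_x\,\phi^0_x\,\lambda H
+a\,\phi^0_x\,u_{xxx}\,(R\,H_p-\lambda\,\partial H),
\]
so that
\[
\nabla_\phi(e_k(a))=e_{k+1}\big((2k+3)\,a\,\phi^0_{xx}-a_x\,\phi^0_x\big)+\dots
\]
Substitution of $u_y$ for $\phi^0$ gives $\nabla_ye_k$, so $\bigoplus e_k\D$ is stable under $\nabla_y$.
The operators $\Theta$ and $\nabla_\phi(e_k(a))$ satisfy the condition of Lemma \ref{L3}. The
representation is therefore complete, and Theorem \ref{T3} applies. Here the structure of $\mathfrak a$
depends on the invariant $u_{xx}$, as does the Lie--Rinehart algebra used in \cite{Morozov}.
\fin

\exmpl\label{X4}
The potential KP equation $3\,u_{yy}=4\,u_{tx}-u_{xxxx}-12\,u_xu_{xx}$ has the Lax pair
\[
v_t=v_{xxx}+3\,u_x\,v_x+\tfrac32\,(u_{xx}+u_y)\,v,\qquad v_y=v_{xx}+2\,u_x\,v.
\]
For $H_k=D_x^kv$ the bracket is the commutator of differential operators. We have $\rho=-\frac32e_0$,
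$\nabla_ye_{k-1}=-2\,e_kD_x+\dots$, and
\[
[e_1(a_x),e_k(b_x)]=e_k(a_x\,b_{xx}-k\,a_{xx}\,b_x)+\dots
\]
As in Example \ref{X1}, the pair is complete. By Corollary \ref{C1}, every Lax representation of this
equation, linear or not, is the sum of a fake one and the image of this pair under an action of the Lie
algebra of ordinary differential operators.
\fin

\section{First-order Lax representations of the hyper-CR equation}

Let $m=1$, let $r$ be arbitrary, and put $p=v_x$, $\zz=(s,v,v_s)$. An element of $\LL$ is {\it of first
order} if it depends only on $p$, $\zz$ and the coordinates of $\E$. Its order in $u$ is not restricted.
Such elements are contact Hamiltonians. They form a subalgebra, with
\begin{equation}
[P,Q]=P_p\,(Q_x+p\,Q_v)-Q_p\,(P_x+p\,P_v)+\{P,Q\},
\label{contact}
\end{equation}
\[
\{P,Q\}=P_vQ-Q_vP+P_{v_s}\cdot(Q_s+v_sQ_v)-Q_{v_s}\cdot(P_s+v_sP_v).
\]
The subscript $x$ here denotes the total derivative at fixed $p$ and $\zz$.

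A {\it gauge transformation} is a family of contact transformations $\zz\mapsto\bar\zz$ that depends on
finitely many coordinates of $\E$. Thus
\[
d\bar v-\bar v_{\bar s}\cdot d\bar s=\kappa\,(dv-v_s\cdot ds-\omega),\qquad\kappa\neq0,
\]
where $\omega$ is a combination of the differentials of those coordinates. It is prolonged by
$\bar v_x=\kappa\,(v_x-\omega(D_x))$, and likewise for $t$ and $y$. On $\TT\ltimes\LL$ it acts by
\begin{equation}
\tau-P\ \longmapsto\ \tau-\kappa\,(P-\omega(\tau))
\label{gauge}
\end{equation}
and preserves brackets. By the uniqueness in Lemma \ref{L1} it takes $\rho$ to $\kappa\rho$. So the order
of $\rho$ is a gauge invariant.

\thrm\label{T4}
{\it Consider a scalar first-order Lax representation of \eqref{hCR} that is not fake, and let $n$ be the
order of $\rho$. Near a generic point it is gauge equivalent to
\begin{equation}
\left\{
\begin{aligned}
v_t={}&(\Lambda^2-\Lambda\,u_x-u_y)\,v_x+2\,\Lambda\,h_{01}+h_{02}\\
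&-\sum_{i\ge1}\frac{h_{i0}}{i!}\,\big(\Lambda\,D_x^iu_x+D_x^iu_y\big)
-\sum_{i\ge0}\frac{h_{i1}}{i!}\,D_x^iu_x,\\
v_y={}&(\Lambda-u_x)\,v_x+h_{01}-\sum_{i\ge1}\frac{h_{i0}}{i!}\,D_x^iu_x.
\end{aligned}
\right.
\label{normal}
\end{equation}
Here $\Lambda$ and $h_{ij}$, $i+j\ge1$, are functions of $(s,v,v_s)$ alone, $h_{ij}=0$ for $i+j>n$,
\begin{equation}
\{h_{ij},h_{kl}\}=(k-i)\,h_{i+k-1,\,j+l},
\label{solv}
\end{equation}
and $\Lambda$ is a first integral, possibly constant, of the contact vector fields of all $h_{ij}$.
Conversely, any such functions define a Lax representation of \eqref{hCR} that is not fake.}

\prf
Write the system in the form \eqref{all}. The constructions of Section 3 do not leave the subalgebra of
first-order elements, so $\Gamma$, $\rho_k$, $F_*$ and $G_*$ are of first order. By \eqref{current},
$\rho_{k+1}(b_x)=[\rho_1(1),\rho_k(b)]$. Hence near a generic point all these data are analytic in a
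common neighbourhood. We use repeatedly the following consequence of \eqref{contact}.

\vskip 3pt
\noindent
$(*)$ If $Q\in V$ has order at most $j$ and $P$ is free of $b$, then $[P,Q(b)]$ has order at most $j+1$
in $b$. Its coefficient of $b_{j+1}$ is $P_p$ times the coefficient of $b_j$ in $Q(b)$.

\vskip 3pt
{\it Step 1. Dependence on $p$.}
Equation \eqref{current} with $l=0$ and $(*)$ show that every $\rho_k$ has order at most $n$. Let $\eta_k$
be the coefficient of $b_n$ in $\rho_k(b)$, so that $\eta_0\neq0$. The coefficients of $b_{n+1}$ in
\eqref{current} give $\eta_l\,\partial_p\rho_k(a)=a\,\eta_{k+l}$. Put $\Lambda=\eta_1/\eta_0$. Taking $k=1$
we get $\eta_{l+1}=\Lambda\eta_l$, and then
\begin{equation}
\partial_p\,\rho_k(a)=a\,\Lambda^k.
\label{dp}
\end{equation}
In particular $\rho_0(1)=p-X_*$, where $X_*$ is free of $p$. Next, $[G_*,\rho_0(b)]=D_y(\rho_0(b))$ has
order at most $n$ in $b$. By $(*)$, $G_*$ is free of $p$. The same argument applies to $F_*$ and
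$\Gamma(\phi)$.

\vskip 3pt
{\it Step 2. Removal of the fake part.}
Put $\omega=F_*\,dt+G_*\,dy+X_*\,dx+\Gamma(\theta)$, where $\Gamma(\theta)$ is obtained by substituting the
Cartan form of $w^n_i$ for $\phi^n_i$. By Step 1, $\omega$ is a connection form, in finitely many
coordinates of $\E$, with values in the contact Hamiltonians on the $\zz$-space. For functions free of
$p$ we have $[P,Q]=\{P,Q\}$ and $[p,Q]=Q_x$. So the relations
\[
[\Pi\tau_1,\Pi\tau_2]=\Pi[\tau_1,\tau_2],\qquad[\Pi\tau,\,p-X_*]=0,\qquad\tau,\tau_1,\tau_2\in\TT,
\]
say that $\omega$ is flat. By the Frobenius theorem, parallel transport to a fixed fibre is a gauge
transformation with this form $\omega$. By \eqref{gauge} it makes $F_*=G_*=0$, $\Gamma=0$ and
$\rho_0(1)=p$. The coefficients of $\rho_k$ are now annihilated by $\TT$, and
$[p,\rho_k(b)]=\rho_k(b_x)$. Hence these coefficients and $\Lambda$ depend on $p$ and $\zz$ only.

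\vskip 3pt
{\it Step 3. The function $\Lambda$ is a first integral.}
Consider the subalgebra $\mathfrak w=\mathbb{R}[x,\lambda]$ of $\K[\lambda]$, with
$\Pi(\alpha\lambda^k)=\rho_k(\alpha)$. It acts by contact vector fields $\mathbf X_g$ on the
$(2r+3)$-dimensional space of the variables $(x,p,\zz)$. By \eqref{dp}, $\mathbf X_g(x)=g(x,\Lambda)$.

Fix a point $o$ with $x=x_o$. Its stabilizer $\mathfrak w_o$ has finite codimension, so it contains a
nonzero polynomial $q(\lambda)$. It also contains $(x-x_o)^{n+2}\,\mathfrak w$, because the corresponding
Hamiltonians are divisible by $(x-x_o)^2$. Since $[q,g]=q\,g_x$, we get
\[
\mathfrak w_o\supset q^{n+2}\,\partial_x^{n+2}\big((x-x_o)^{n+2}\,\mathfrak w\big)=q^{n+2}\,\mathfrak w.
\]
This is an ideal of $\mathfrak w$. By analyticity its vector fields vanish along the trajectory of any
$\mathbf X_g$ through $o$. Applying the field of $q^{n+2}$ to $x$, we see that $q(\Lambda)=0$ on this
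trajectory. So $\Lambda$ is constant on it. As $o$ is arbitrary, $\mathbf X_g(\Lambda)=0$ for all $g$. For
$g=\alpha(x)$ the coefficient of $\alpha^{(n+1)}$ in $\mathbf X_g(\Lambda)$ is $-\eta_0\Lambda_p$.
Therefore $\Lambda_p=0$.

\vskip 3pt
{\it Step 4. The normal form.}
Functions of one common first integral can be taken out of the bracket of two contact Hamiltonians. So
the operators
\[
\sigma_j(a)=\sum_{k=0}^j\binom jk(-\Lambda)^{j-k}\rho_k(a)
\]
again satisfy \eqref{current}. By \eqref{dp}, $\sigma_j$ is free of $p$ for $j\ge1$. Apply $(*)$ to the
relation $[\sigma_1(a),\sigma_j(b)]=\sigma_{j+1}(ab_x-a_xb)$. By induction $\sigma_j$ has order at most
$n-j$, and $\sigma_j=0$ for $j>n$. Write $\sigma_j(a)=\sum h_{ij}\,a_i/i!$. Then $h_{00}=p$, the other
$h_{ij}$ depend on $\zz$ only, and for $g\in\K[\lambda]$
\begin{equation}
\Pi(g)=g(\Lambda)\,p+T(g),\qquad
T(g)=\sum_{1\le i+j\le n}\frac{h_{ij}}{i!\,j!}\,(D_x^i\partial_\lambda^jg)\big|_{\lambda=\Lambda}.
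\label{Taylor}
\end{equation}
For $g=\lambda^2-\lambda u_x-u_y$ and $g=\lambda-u_x$ this is \eqref{normal}. Relations \eqref{solv} are
the values at $x=0$ of the identities $[\sigma_j(x^i),\sigma_l(x^k)]=(k-i)\,\sigma_{j+l}(x^{i+k-1})$. In
the same way Step 3 shows that $\Lambda$ is a first integral for each $h_{ij}$.

\vskip 3pt
{\it Step 5. The converse.}
Define $\Pi$ by \eqref{Taylor}. In brackets $\Lambda$ behaves as a constant, so by \eqref{contact}
\[
[\Pi g,\Pi g']=[g,g'](\Lambda)\,p+g(\Lambda)\,T(D_xg')-g'(\Lambda)\,T(D_xg)+\{Tg,Tg'\}.
\]
Split the Taylor series of $g$ and $g'$ at $(x,\Lambda)$ into the constant term and the rest. Relations
\eqref{solv} are those of the nonconstant monomials. Hence the last three terms add up to $T([g,g'])$.
Thus $\Pi$ is a homomorphism with $\rho_0\ne0$, and Corollary \ref{C1} applies.
\eprf

The function $\Lambda$ in \eqref{normal} does not depend on $u$ and is constant along the characteristics
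of both equations. In this sense every scalar first-order Lax representation of \eqref{hCR} that is not
fake is isospectral. The remaining freedom is a contact action of the solvable Lie algebra \eqref{solv}
of dimension $n(n+3)/2$.

\exmpl
For $n=0$ the normal form is
\[
v_t=(\Lambda^2-\Lambda\,u_x-u_y)\,v_x,\qquad v_y=(\Lambda-u_x)\,v_x
\]
with an arbitrary function $\Lambda(s,v,v_s)$. The family of \cite[Example 4]{Morozov} is the case $r=1$,
$\Lambda=s+R(v_s)$. The representation of \cite{MorozovII} has $R=\mathrm e^{-v_s}$. The transformation
\[
\bar s=s+R(v_s),\qquad\bar v=v+\int v_s\,R'(v_s)\,dv_s,\qquad\bar v_{\bar s}=v_s
\]
preserves the form $dv-v_s\,ds$, and so it preserves $v_t$, $v_x$ and $v_y$. It takes every member of this
family to the classical pair \eqref{classical}.
\fin

\exmpl
Representations with $n\ge1$ are not gauge equivalent to those of the previous example. Let $r=1$ and
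$\Lambda=\lambda\in\mathbb{R}$. The functions $h_{01}=v_s$, $h_{10}=s\,v_s$, $h_{20}=2s$, $h_{11}=1$,
$h_{02}=0$ satisfy \eqref{solv} with $n=2$ and give
\[
\left\{
\begin{aligned}
v_t={}&(\lambda^2-\lambda u_x-u_y)\,v_x+\big(2\lambda-u_x-s\,(\lambda u_{xx}+u_{xy})\big)\,v_s\\
&-s\,(\lambda u_{xxx}+u_{xxy})-u_{xx},\\
v_y={}&(\lambda-u_x)\,v_x+(1-s\,u_{xx})\,v_s-s\,u_{xxx}.
\end{aligned}
\right.
\]
Every value of $n$ occurs. Indeed, let $s$ be coordinates on a Lie group of the algebra \eqref{solv}, let
$h_{ij}$ be the derivatives of $v$ along the corresponding left-invariant fields, and let $\Lambda$ be
constant. So there are infinitely many pairwise gauge inequivalent representations.
\fin

\section{Concluding remarks}

For an equation of the form \eqref{E}, one complete Lax representation determines all Lax
representations \eqref{Lax}. This complements the method of \cite{Morozov}. In each of its three
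examples the extension of the symmetry algebra leads to a complete representation, so every further
representation of this form comes from an action of the same algebra $\mathfrak a$.

Our results concern systems solved for $v_t$ and $v_y$. They do not cover other coverings, and they do
not settle the question raised in \cite{Morozov} about contact integrable extensions. Theorem \ref{T1}
depends on the fact that $D_y^2$ and $C\,D_t$ agree in the top terms of \eqref{weights}. We do not know
whether it has an analogue for equations solved for $u_{ty}$, such as the Boyer--Finley equation.

\end{document}
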